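# A short proof that decremental directed shortest paths beat O(mn)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Henzinger, Krinninger and Nanongkai showed that reachability, strongly connected components and $(1+\epsilon)$-approximate distances in a directed graph can be maintained under edge deletions in total time polynomially below $mn$. We give a short, self-contained proof of all the bounds in their main theorem. One algorithm handles every density, with or without weights. It uses only Even–Shiloach trees with rounding and Dijkstra's algorithm. It contracts nothing, maintains no topological order, and never rebuilds a tree.

## 1. The theorem

We use the model of [HKN15]. A simple directed graph $G=(V,E)$ has $n$ vertices, initially $m$ edges, integer weights in $[1,W]$, and a source $s$. It undergoes a sequence of edge deletions and weight increases that is fixed in advance (an oblivious adversary). For some constant $c$, we have $W\le 2^{\log^c n}$ and $1/\log^c n\le\epsilon\le 1$.

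The notation $\tilde O$ hides factors polylogarithmic in $n$, including powers of $\log W$ and $1/\epsilon$. Arithmetic takes constant time. As in [HKN15], the unavoidable $O(1)$ time for reading each update is not displayed. We discard initially isolated vertices, so $n/2\le m\le n^2$.

The main theorem of [HKN15] gives Monte Carlo algorithms with constant query time and the following total update times. The bound for strongly connected components (SCCs) is in expectation.

| Problem | Total update time |
|---|---|
| single-pair reachability | $\tilde O(\min\{m^{5/4}n^{1/2},\ m^{2/3}n^{4/3+o(1)}\})$ |
| $(1+\epsilon)$-approximate single-pair distance | $O(\min\{m^{5/4}n^{1/2+o(1)},\ m^{2/3}n^{4/3+o(1)}\})$ |
| $(1+\epsilon)$-approximate single-source distances | $O(\min\{m^{7/6}n^{2/3+o(1)},\ m^{3/4}n^{5/4+o(1)}\})$ |
| single-source reachability, SCCs | $\tilde O(\min\{m^{7/6}n^{2/3},\ m^{3/4}n^{5/4+o(1)},\ m^{2/3}n^{4/3+o(1)}+m^{3/7}n^{12/7+o(1)}\})$ |

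We prove the following.

**Theorem 1.** Let $T(m,n)=mn^{2/3}+(mn)^{7/8}$. Each of these five problems has an algorithm with worst-case total update time $\tilde O(T(m,n))$ and worst-case query time $O(1)$. With high probability, all its answers are correct.

Theorem 1 implies every entry of the table. Indeed, $n/2\le m\le n^2$ gives
$$T=O(m^{5/4}n^{1/2})=O(m^{7/6}n^{2/3}),\qquad T=O(m^{2/3}n^{4/3})=O(m^{3/4}n^{5/4}).$$
Also $T=O(mn^{3/4})$, which is below the summary bounds $mn^{6/7+o(1)}$ and $mn^{9/10+o(1)}$ of [HKN15].

### Previous proofs

The original proof uses three multi-layer algorithms built on path unions: one for reachability, one for weighted graphs, and one for dense graphs. Reachability and SCCs were later improved to $\tilde O(m\sqrt n)$ [CHILP16] and $\tilde O(m)$ [BPW19], but these results do not give distances. For single-source distances there are three later approaches.

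* Probst Gutenberg and Wulff-Nilsen [PW20] obtained $\tilde O((mn)^{7/8})$ and $\tilde O(m^{2/3}n^{4/3})$. This is the work closest to ours. It maintains a hierarchy of low-diameter SCC decompositions, a topological order, and a contracted multigraph whose nodes split. Weights are handled by a separate extension.
* Bernstein, Probst Gutenberg and Wulff-Nilsen [BPW20] obtained $\tilde O(\min\{n^2,mn^{2/3}\})$. They maintain an approximate topological order of a contracted graph, using [BPW19] as a black box and bootstrapping their own shortest-path structure.
* Cui, Li, Miao and Wang [CLMW26] obtained the best known bound, deterministic $m^{1+o(1)}$. They run an interior point method on top of the dynamic minimum-ratio cut structure of [vdB+24], which rests on dynamic expander hierarchies.

### What is new

The contribution is the proof, not the running time. We assume no result on dynamic graphs. Two observations replace the machinery above.

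1. A ball carved from the graph removes a prefix or a suffix of any path that it does not cut (Lemma 6). This replaces the topological order. It also shows that, when a vertex starts computing shortcuts, all the vertices it needs have already been carved. So every auxiliary tree has a fixed root and a fixed vertex set.
2. Until a shortcut is created, a two-edge path through a sampled hub does its job (Lemma 7). This replaces contraction and node splitting, and it makes the late insertion of shortcuts harmless.

The remaining ingredients are known, and we reprove what we use:

* edge-dependent rounding [Ber17, PW20] and never-decreasing labels [HKN13] in Even–Shiloach trees [ES81];
* carving light balls with random radii [BPW20, BNW22];
* local shortcuts between sampled vertices, and the exponent $7/8$ [PW20];
* sampling at many scales, and weight scaling [UY91, Ber13];
* random representatives for SCCs [RZ08].

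Routing through the root of a large low-diameter set also appears in the static construction of [HJS26].

## 2. Even–Shiloach trees with rounding

Let $H$ be a directed multigraph with a source $s$, nonnegative integer weights $w$, and no cycle of weight zero. Vertices and edges may be inserted, edges may be deleted, and weights may increase. Each edge $e$ has a fixed *tolerance* $\tau(e)>0$, and there is a fixed *cap* $M>0$.

A *labelling* of $H$ is the following data structure. Every vertex starts with label $\ell(v)=0$. An edge $e=(u,v)$ makes $v$ an *offer*: the number $\ell(u)+w(e)$ rounded up to a multiple of $\lceil\tau(e)\rceil$, or $M$ if that is smaller. Initially, and after each batch of changes, run this loop:

> While some $v\ne s$ has a label below its smallest offer, raise $\ell(v)$ to that offer.

If $v$ has no incoming edge, its smallest offer is taken to be $M$. Labels are never lowered.

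**Lemma 2.**

(a) When the loop ends, every $v$ with $\ell(v)<M$ is reached from $s$ by a simple path of weight at most $\ell(v)$.

(b) Suppose $e=(u,v)$ was present, with weight at most $a$, when $\ell(v)$ was last raised. Then $\ell(v)<\ell(u)+a+\tau(e)$. This also holds, for any $a\ge0$, if $\ell(v)$ was never raised.

(c) The total time is $\tilde O(N+\sum_e M/\tau(e))$, where $N$ counts all vertices, edges and updates.

*Proof.* (a) Follow smallest offers backwards from $v$. Each step lowers the label by at least the weight of the edge used. Cycles have positive weight, so no vertex repeats and the walk ends at $s$.

(b) Labels below $M$ are integers, and rounding an integer adds at most $\lceil\tau(e)\rceil-1<\tau(e)$. So the inequality held just after the last raise. Since then, $\ell(u)$ has not decreased.

(c) The offer of $e$ never decreases, so it takes at most $M/\tau(e)+2$ values. Each raise of $\ell(v)$ moves it to a new value, which is $M$ or one of these offers. Keep the incoming edges of each vertex in a heap keyed by offer. Keep its outgoing edges with offer below $M$ in a heap keyed by offer minus weight. When $\ell(u)$ rises, the offers that change are exactly those with key below $\ell(u)$. So each raise and each change of an offer costs logarithmic time. ∎

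If nothing is ever inserted, (b) applies to every current edge. If in addition all tolerances are 1, nothing is rounded and $\ell(v)=\min\{M,d(s,v)\}$. We call this an *exact labelling*; it is the classical Even–Shiloach tree.

## 3. The algorithm

Section 6 reduces Theorem 1 to the following statement. Time $t$ means just after the $t$-th update has been processed.

**Proposition 3.** Let $D=2n/\epsilon$. Suppose that $G$ has positive integer weights and each edge is updated $\tilde O(1)$ times. In total time $\tilde O(T(m,n))$ one can maintain nondecreasing estimates $\operatorname{est}(v)\ge d(s,v)$ with the following property. For each fixed time $t$ and vertex $v$ with $d(s,v)\le D$ at that time,
$$\Pr[\operatorname{est}(v)\le d(s,v)+500n]\ge 1/2 .$$

Let $L=\lceil C\log n\rceil$ for a sufficiently large constant $C$, and set
$$b=\lfloor\min\{n^{1/3},(mn)^{1/8}\}\rfloor,\quad K=\frac nb,\quad R=\frac K{L^2},\quad \Delta=\frac Rb,\quad \gamma=\frac{\epsilon\Delta}{L^4},\quad h=\frac n{b^3}\ge1 .$$

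Here is the plan, ignoring logarithms. We carve $V$ into about $b$ parts, so that a shortest path breaks into about $b^2$ pieces, each inside one part. We add auxiliary edges so that each piece can be crossed with a few auxiliary edges and $h$ original edges. Auxiliary edges can then have tolerance $n/b^2$, and original edges tolerance $n/(b^2h)=b$. This saves a factor $b$ over $mn$.

We write $d_X$ for distance in the current induced subgraph $G[X]$. Initially, and after each update, Steps 1–3 are brought up to date in that order.

### Step 1: carving

A *cluster* is a fixed vertex set $X$. The first cluster is $V$. When $X$ is created, choose $L$ *hubs* from $X$, independently and uniformly; hubs are counted with multiplicity. For each hub $z$, maintain exact labellings with source $z$ and cap $2R+1$ in $G[X]$ and in its reverse.

The cluster also has a shrinking *core* $U$, initially equal to $X$. A vertex $x\in U$ is *covered* if some hub $z$ of $X$ satisfies both $d_X(x,z)\le R$ and $d_X(z,x)\le R$.

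While the core $U$ of some cluster $X$ contains an uncovered vertex $x$, do the following.

1. Draw an integer radius $r\ge0$ with $\Pr[r\ge j]=(1-p)^j$, where $p=\min\{1,L/R\}$.
2. If at most half of the hubs $z$ have $d_X(x,z)\le R$, let $B$ be the *out-ball* $\{v\in U:d_U(x,v)\le r\}$. Otherwise, since $x$ is uncovered, at most half have $d_X(z,x)\le R$. In that case let $B$ be the *in-ball* $\{v\in U:d_U(v,x)\le r\}$.
3. If $|B|>\frac23|X|$, abort.
4. If $|B|\ge K$, make $B$ a new cluster, a child of $X$. Otherwise add its vertices to the *bin* named $(X,\ \text{direction of }B,\ \lfloor |U|/K\rfloor)$.
5. Remove $B$ from $U$.

Carving does not change $X$, its hubs, or their labellings. A bin is an *out-bin* or an *in-bin* according to its direction. Vertices never leave bins. After Step 1, the cores and bins partition $V$, and we call them the *parts*. After an abort, all estimates are $\infty$ forever.

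### Step 2: local labellings

At the start, each vertex $x$ independently draws a *range* $\rho(x)=n/j$, with $j$ uniform in $\{1,\dots,n\}$. Thus $\mathbb E\rho(x)=O(\log n)$, and
$$\frac1{2k}\le\Pr[\rho(x)\ge k]\le\frac1k\qquad\text{for all real }k\in[1,n].$$
Call $x$ a *center* if $\rho(x)\ge h$.

When the ball containing a center $x$ has just been added to a bin, let $S_x$ be the contents of that bin. The set $S_x$ never changes. From then on, maintain a labelling with source $x$, cap $2\Delta$, and all tolerances $\gamma/(2L\rho(x))$. It runs in $G[S_x]$ for an out-bin, and in the reverse of $G[S_x]$ for an in-bin. Denote its labels by $\ell_x$.

### Step 3: the main labelling

Maintain a labelling $\ell$, with source $s$ and cap $M=D+500n$, of the graph $H$ with the following edges.

* **Original edges.** These are the edges of $G$, with tolerance $\gamma/h$.
* **Hub edges.** For each hub $z$ of each cluster $X$, add a new vertex $z^*$. For $v\in X$, there is an edge $(v,z^*)$ of weight 0 while $d_X(v,z)\le2R$, and an edge $(z^*,v)$ of weight 1 while $d_X(z,v)\le2R$. These have tolerance $\gamma$.
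* **Shortcuts.** Let $x$ be a center in a bin, and let $y\ne x$ be a center in $S_x$. While $\ell_x(y)<2\Delta$, there is an edge of weight $\ell_x(y)$ and tolerance $\gamma$. It is $(x,y)$ for an out-bin and $(y,x)$ for an in-bin.

Weights in $H$ never decrease. Only edges entering the vertices $z^*$ have weight zero, so Lemma 2 applies.

Output $\operatorname{est}(v)=\ell(v)+4n$ if $\ell(v)<M$, and $\infty$ otherwise.

## 4. Soundness and running time

**Counting.** A child has at most $2/3$ of its parent's vertices, so the cluster tree has at most $L$ levels. Clusters on one level are disjoint, so $\sum_X|X|\le nL$. Every cluster has at least $K$ vertices. Hence there are at most $bL$ clusters and $bL^2$ hubs.

A cluster $X$ has one core and at most $2(|X|/K+1)$ bins, hence at most $5|X|/K$ parts. So there are at most $5bL$ parts in all.

Every bin has fewer than $2K$ vertices. Its last ball has fewer than $K$, and so do its earlier balls together, because removing them did not change $\lfloor|U|/K\rfloor$.

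**Estimates are never too small.** Suppose $\ell(v)<M$, and take the simple path in $H$ given by Lemma 2(a). By the same lemma, each shortcut can be replaced by a path in $G$ of no larger weight. Each passage through a vertex $z^*$ can be replaced by a walk in $G$ of weight at most $4R$. Each $z^*$ is used at most once, so
$$d(s,v)\le\ell(v)+4R\cdot bL^2=\ell(v)+4n .$$

**Time.** Let $\operatorname{vol}(S)$ be the sum of the initial degrees of the vertices in $S$. Each edge keeps a list of the labellings containing it, and its updates go only to those. We apply Lemma 2(c) throughout.

*Step 1.* The hubs of $X$ cost $\tilde O(\operatorname{vol}(X)(1+R))$. This includes rechecking whether a vertex is covered whenever one of its labels changes. A ball $B$ is found by Dijkstra's algorithm in time $\tilde O(\operatorname{vol}(B))$, and its radius is drawn with $O(1+R)$ expected coin flips. Each vertex lies in at most $L$ balls. The expected total is $\tilde O(mK)$.

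*Step 2.* Since $\Delta/\gamma=\tilde O(1)$, a center $x$ in a bin with final contents $S$ costs $\tilde O(\rho(x)\operatorname{vol}(S))$. The ranges are independent of Step 1, so the bin costs $\tilde O(K\operatorname{vol}(S))$ in expectation. Bins are disjoint, so the expected total is $\tilde O(mK)$.

*Step 3.* The number of changes to $H$ is bounded by the work already counted. Note that $M/\gamma=\tilde O(b^2)$.

* Original edges cost $\tilde O(mhb^2)=\tilde O(mK)$.
* The at most $2nL^2$ hub edges cost $\tilde O(nb^2)=\tilde O(mK)$, because $b^2\le K$.
* Shortcuts join distinct centers in a common bin. Their expected number is at most $2Kn/h^2=2b^5$, so they cost $\tilde O(b^7)$ in expectation.

The expected total time is therefore $\tilde O(mn/b+b^7)=\tilde O(T(m,n))$. We also abort if the time exceeds eight times this bound. By Markov's inequality, this has probability at most $1/8$. The next section analyzes the run without this time limit.

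## 5. Accuracy

**Lemma 4.** Step 1 aborts with probability at most $1/8$.

*Proof.* Condition on the creation of a cluster $X$. Consider the sets $\{v:d_X(x,v)\le R\}$ and $\{v:d_X(v,x)\le R\}$, over all $x\in X$ and all times. They are determined before the hubs of $X$ are drawn, because the updates are fixed. For a fixed $x$ and direction they only shrink, so there are at most $2n^2$ of them.

By Hoeffding's inequality, a set with more than $\frac23|X|$ vertices contains at most half of the hubs with probability at most $e^{-L/18}$. A radius exceeds $R$ with probability at most $e^{-L}$. There are $O(nL)$ clusters and radii. So, for $C$ large, with probability at least $7/8$ none of these events ever occurs.

In that case each ball $B$ lies inside one of the sets above that contains at most half of the hubs. Hence $|B|\le\frac23|X|$. ∎

An out-ball $B$ carved from $U$ *cuts* the edges from $B$ to $U\setminus B$. An in-ball *cuts* the edges from $U\setminus B$ to $B$. This notion is used only in the analysis.

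**Lemma 5.** An edge $(u,v)$ that is present at time $t$ with weight $w$ has been cut by then with probability at most $L^2w/R$.

*Proof.* Consider a carving, up to time $t$, from a core $U$ containing both $u$ and $v$. Say that it *touches* the edge if $B$ contains $u$ or $v$. Condition on everything before the radius is drawn.

By symmetry, suppose the ball is an out-ball around $x$, and put $a=d_U(x,u)$. Since $d_U(x,v)\le a+w$, the edge is cut only if $a\le r<a+w$. By memorylessness,
$$\Pr[\text{cut}]\le pw\Pr[r\ge a]\le pw\Pr[\text{touch}].$$
After a touch, $U$ no longer contains both endpoints. So the edge is touched at most once per level. Summing over all carvings bounds the probability of a cut by $pwL\le L^2w/R$. ∎

**Lemma 6.** Let $Q$ be a simple path none of whose edges has been cut. Then $Q$ meets each part in a contiguous subpath, possibly empty. If $u$ is a center of $Q$ in an out-bin, then $S_u$ contains every later vertex of $Q$ in that bin. For an in-bin, $S_u$ contains every earlier one.

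*Proof.* Suppose $Q\cap U$ is contiguous, as it is initially for $U=V$. An out-ball that contains a vertex of $Q\cap U$ also contains the next vertex of $Q\cap U$, since otherwise it would cut an edge of $Q$. So an out-ball removes a suffix of $Q\cap U$. Likewise, an in-ball removes a prefix. By induction, $Q$ meets every ball and every core contiguously.

An out-bin of $X$ consists of consecutive out-balls of $X$. Indeed, an intervening out-ball of size at least $K$ would change $\lfloor|U|/K\rfloor$, and a smaller one would join the same bin. So the bin receives adjacent segments of $Q$, from back to front. This proves both claims for out-bins. In-bins are symmetric. ∎

### Breaking a shortest path into pieces

Fix a time $t$, a vertex $v$, and a shortest path $P$ from $s$ to $v$ at time $t$, of weight at most $D$. This choice does not depend on the algorithm's randomness. From now on, $w(\cdot)$ denotes weight at time $t$. At all earlier times, the edges of $P$ were present and no heavier.

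We assume three events, each of which fails with probability at most $1/8$.

* **(E1)** Step 1 does not abort. This is Lemma 4.
* **(E2)** At most $8L^2D/R$ edges of $P$ are cut by time $t$. This follows from Lemma 5 and Markov's inequality.
* **(E3)** For every $j$, every subpath of $P$ with $j$ vertices contains a vertex of range at least $j/L$.

Event (E3) is automatic for $j\le L$. For larger $j$, a given subpath fails with probability at most $(1-L/(2j))^j\le e^{-L/2}$, and there are at most $n^2$ subpaths.

Break $P$ by removing three kinds of edges: those that have been cut, those joining different parts at time $t$, and those whose endpoints have different values of $\lfloor d(s,\cdot)/\Delta\rfloor$ at time $t$. Call the remaining subpaths *pieces*. Each piece lies in one part and has weight less than $\Delta$. By Lemma 6, the number of pieces is at most
$$\Big(\frac{8L^2D}{R}+1\Big)\cdot5bL+\frac D\Delta\ \le\ \frac{46L^3D}{\Delta}.\tag{1}$$

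**Lemma 7.** Let $Q$ be a subpath of a piece, from $x$ to $y\neq x$. At time $t$,
$$\ell(y)\le\ell(x)+w(Q)+2\gamma$$
in each of the following cases:

1. The piece lies in a core.
2. It lies in an out-bin, $x$ and $y$ are centers, and $Q$ has at most $2L\rho(x)$ edges.
3. It lies in an in-bin, $x$ and $y$ are centers, and $Q$ has at most $2L\rho(y)$ edges.

*Proof.* Let $u=x$ in cases 1 and 2, and $u=y$ in case 3. If $\ell(y)$ was never raised, there is nothing to prove. Otherwise consider the moment of its last raise up to time $t$. It suffices to prove the inequality at that moment, since $\ell(x)$ only grows.

*Suppose $u$ was then in a bin.* It is still there at time $t$, so we are in case 2 or 3. By Lemma 6, $Q$ lies in $S_u$. Apply Lemma 2(b) along $Q$ in the labelling $\ell_u$. The tolerances sum to at most $\gamma$, so the other end of $Q$ had label less than $w(Q)+\gamma\le2\Delta$. Thus $H$ contained a shortcut $(x,y)$ of weight at most $w(Q)+\gamma$. Lemma 2(b), applied to this shortcut, gives the claim.

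*Suppose $u$ was then in the core of a cluster $X$.* It was covered by some hub $z$ of $X$. All vertices of one part at time $t$ lie in the same clusters, namely the cluster owning that part and its ancestors. Hence $Q$ lies in $X$. Since $w(Q)\le R$, we had $d_X(x,z)\le2R$ and $d_X(z,y)\le2R$.

So $H$ contained $(x,z^*)$ and $(z^*,y)$. Distances never decrease, so the first of these edges had been present ever since $z^*$ was created. Two applications of Lemma 2(b) give
$$\ell(y)\le\ell(z^*)+1+\gamma\le\ell(x)+1+2\gamma .$$
Finally, $1\le w(Q)$. ∎

### Adding up the errors

We walk along $P$ and bound how much $\ell(\cdot)-d(s,\cdot)$, evaluated at time $t$, can grow. A single original edge adds at most $\gamma/h$, by Lemma 2(b). A *jump* from $x$ to $y$ as in Lemma 7 adds at most $2\gamma$.

A piece in a core is crossed with at most one jump.

Now consider a piece in an out-bin. By (E3), any run of non-centers has fewer than $Lh$ vertices. So we use fewer than $Lh$ original edges before the first center, and fewer than $Lh$ after the last. If there is no center, the whole piece has fewer than $Lh$ edges.

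From a center $x$ other than the last, jump to the next vertex of the piece whose range is at least $2\rho(x)$. That vertex is also a center. If there is none, jump to the last center. In either case, all vertices from $x$ up to, but excluding, the target have range below $2\rho(x)$. By (E3), there are fewer than $2L\rho(x)$ of them, so case 2 of Lemma 7 applies. Every jump but the last at least doubles the range, so there are at most $\log_2n+1\le L$ jumps.

For a piece in an in-bin, choose the jumps in the same way backwards from the last center, and use case 3.

Each piece, together with the edge following it, therefore adds at most
$$(2Lh+1)\frac\gamma h+2L\gamma\le5L\gamma .$$
By (1),
$$\ell(v)-d(s,v)\le\frac{46L^3D}{\Delta}\cdot5L\gamma=230\,\epsilon D=460n .$$
In particular $\ell(v)<M$, and $\operatorname{est}(v)\le d(s,v)+464n$. The events (E1)–(E3) and the time limit fail with total probability at most $1/2$. This proves Proposition 3. ∎

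## 6. Proof of Theorem 1

**Distances.** For each edge, store $\hat w=\lfloor(1+\epsilon)w\rfloor$, and recompute it only when the true weight $w$ exceeds the stored value. Then $w\le\hat w\le(1+\epsilon)w$ at all times. Each stored weight changes $O(\epsilon^{-1}\log W)=\tilde O(1)$ times. Let $\hat d$ denote distance under $\hat w$.

For each $i=0,\dots,\lceil\log_2(2nW)\rceil$, put $\sigma_i=\epsilon2^i/n$. Run $\Theta(\log n)$ independent copies of Proposition 3 with weights $\lceil\hat w/\sigma_i\rceil$. The answer for $s$ is 0. The answer for $v\ne s$ is the minimum of $\sigma_i\operatorname{est}(v)$ over all scales and copies. We store it in an array and recompute it whenever one of these $\tilde O(1)$ estimates changes, so queries take constant time.

The answer is never below $\hat d(s,v)$. Suppose $2^{i-1}<\hat d(s,v)\le2^i$. At scale $i$, the distance is at most $\hat d(s,v)/\sigma_i+n\le D$. With high probability some copy at this scale succeeds, and then the answer is at most
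$$\hat d(s,v)+501n\sigma_i\le(1+1002\epsilon)\,\hat d(s,v).$$
Take a union bound over the $n$ vertices and the $\tilde O(m)$ versions of the stored graph, and divide $\epsilon$ by a suitable constant. This proves the theorem for single-source distances, and hence for a single pair.

**Reachability.** Use unit weights. A vertex is reachable exactly when its answer is finite. The algorithm can also report each vertex when it becomes unreachable.

**Strongly connected components.** Fix a uniformly random ordering of $V$. The *leader* of an SCC is its first vertex in this ordering, and serves as its identifier. Each vertex stores its leader. A leader remains a leader as its SCC shrinks.

When $q$ first becomes the leader of an SCC $Y$ with $|Y|\ge2$, start reachability structures from $q$ in $G[Y]$ and in its reverse. From then on, the SCC of $q$ is the set of vertices reached in both. When a set $A$ drops out of this SCC, compute the SCCs of $G[A]$ in time $O(\operatorname{vol}(A))$ and assign their leaders. These are SCCs of $G$, because $A$ is a union of SCCs.

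Given the ordering, an error-free run starts at most $2n$ reachability structures, and their inputs are fixed. Use $\Theta(\log n)$ copies per scale in each of them, where $n$ is the size of the original graph. Then, with high probability, none of them errs.

The successive SCCs of a vertex $v$ form a fixed decreasing chain. List $V$ so that each set in this chain is a prefix. Every leader of $v$ is then a prefix minimum of a random permutation. The $j$-th entry is a prefix minimum with probability $1/j$, independently for different $j$. By Chernoff's bound, with high probability every vertex has $O(\log n)$ leaders. In that case every vertex and edge takes part in $O(\log n)$ reachability structures and static computations.

A structure with $m'$ edges and $n'$ vertices costs $\tilde O(T(m',n'))$. Since $(\alpha\beta)^{7/8}\le\alpha+\beta$ for $\alpha,\beta\in[0,1]$,
$$T(m',n')\le\Big(\frac{m'}m+\frac{n'}n\Big)T(m,n).$$
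Summing over the structures gives total time $\tilde O(T(m,n))$ with high probability. If this bound is exceeded, stop updating and count the run as an error. The time bound then always holds, and all answers are correct with high probability. ∎
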